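\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Vc}{V_{\mathrm{cont}}}
\newcommand{\Vk}{V_{\mathrm{Kir}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\uc}{\underline{c}}
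\DeclareMathOperator{\Lip}{Lip}

\title[Data assimilation for gas flows with shocks]{Observer-based data assimilation for gas flows with shocks on general networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of a barotropic gas flow on a network from distributed measurements of one field: density, velocity or mass flow. The flow may be any bounded weak solution away from vacuum. No regularity, entropy condition or bound on the total variation is assumed. We construct a Luenberger observer whose gain is a fixed linear operator of order one. First, we show that it has a unique global solution for every initial guess and all square integrable data. Second, we prove that it synchronizes at any prescribed exponential rate, with an error that is linear in the $L^2$-norm of the measurement noise. Mass flow measurements require subsonic flow. Velocity measurements for the equations in conservative form require an explicit bound on the Mach number, which we remove by a moving-window estimator. We also show that our error bound fails for pointwise nudging as soon as one shock is present. The result extends to fully discrete observers, to several space dimensions and to the full Euler equations.
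\end{abstract}

\maketitle

\section{Introduction}

Data assimilation asks how the state of a system with a known evolution law can be recovered from incomplete measurements. An observer runs a copy of the model and corrects it by the mismatch with the data \cite{Luenberger}. One then has to prove synchronization, i.e., that the observer forgets its initial error and follows the true state. For dissipative equations there is an extensive theory, see \cite{AOT} and, for viscous compressible flow, \cite{Feireisl}. Without dissipation, nudging with sparse data can fail \cite{TitiVictor}. Nonlinear hyperbolic systems pose a further problem: their solutions form shocks, and no general stability theory is available for large discontinuous solutions.

We consider the barotropic Euler equations with friction on a network of pipes, both in the conservative form
\begin{equation}\label{eq:C}\tag{C}
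\dt\rho+\dx m=0,\qquad \dt m+\dx \Pi=-\gamma\frac{|m|m}{\rho},\qquad \Pi=\frac{m^2}{\rho}+p(\rho),
\end{equation}
and in the Hamiltonian form
\begin{equation}\label{eq:H}\tag{H}
\dt\rho+\dx m=0,\qquad \dt v+\dx h=-\gamma|v|v,\qquad h=\frac{v^2}{2}+P'(\rho).
\end{equation}
Here $\rho$ is the density, $v$ the velocity, $m=\rho v$ the mass flow, $\gamma\ge0$, and $\rho P''(\rho)=p'(\rho)$. The two forms agree for Lipschitz solutions but have different jump conditions. Gas dynamical shocks obey \eqref{eq:C}.

Our starting point is the work of Giesselmann, Gugat and Kunkel \cite{GGK}. They add a pointwise nudging term to \eqref{eq:H} and prove exponential synchronization when one of $\rho$, $v$, $m$ is measured. Their theorem requires a single pipe or a star-shaped network, Lipschitz solutions of both systems, small velocities and small time derivatives of the true flow. The observer is shown to exist on $[0,T]$ for data whose size depends on $T$. Chaumet and Giesselmann \cite{CG} treat discretization and measurement errors for smooth flows on one pipe. Both papers use the relative energy, which needs a smooth reference solution, and the passage to discontinuous solutions is left open in \cite{CG}.

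Among other related results, the kinetic observer of \cite{BMPS} applies to scalar laws and to the Saint-Venant system; when only the water height is measured, its analysis concerns the limit of infinite gain. Convolution gains for shallow water flow are studied in \cite{AurouxBonnabel}, with a convergence proof for the linearized equations. High-gain observers for classical solutions of triangular hyperbolic systems are constructed in \cite{Kitsos1,Kitsos2}, either for a single characteristic speed or with spatial derivatives of the measurement.

The main contribution of this paper is an observer that synchronizes with \emph{every bounded weak solution} of \eqref{eq:C} or \eqref{eq:H} away from vacuum, see Theorem~\ref{thm:main}. It exists for all times, starts from any initial guess and converges at any prescribed rate. The network is arbitrary, provided that the nodal data determine the pressure level or the circulating flows, which the measured field cannot see. The conditions on the speed of the flow are as follows.
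\begin{itemize}
\item For density measurements there is no condition.
\item For mass flow measurements the flow must be subsonic, and this cannot be dropped.
\item For velocity measurements there is no condition for \eqref{eq:H}. For \eqref{eq:C} the observer needs an explicit bound, which is Mach number $1/3$ for an isothermal gas. Theorem~\ref{thm:window} covers all Mach numbers by an estimator that works on an arbitrarily short time window.
\end{itemize}
As noted in \cite[Remark 2.1]{GGK}, exact data could simply be differentiated, and the purpose of an observer is to avoid this. It is therefore essential that all our bounds are linear in the $L^2$-norm of the noise and involve none of its derivatives. To our knowledge, these are the first exponential synchronization results for discontinuous solutions of a nonlinear hyperbolic system from partial measurements.

Our observer differs from that of \cite{GGK}: the nudging parameter $\mu$ is replaced by $\mu\Lambda$, where $\Lambda$ is the square root of a Laplacian on the network, and both equations are corrected. Some change is unavoidable. Proposition~\ref{prop:nogo} shows that the error bound of \cite{GGK} fails for every bounded gain when the flow contains a single shock.

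The proof keeps one ingredient of \cite{GGK}, the auxiliary functional that pairs one component of the error with an antiderivative of the other. It was adapted there from \cite{EggerKugler}, and it is also the quantity behind the div-curl lemma \cite{Tartar}. Its time derivative contains no derivatives of the solutions. The same holds for the squared $H^{-1/2}$-norm, which has the same scaling, so we use this norm in place of the relative energy. A suitable combination of the two is a squared Hilbert norm in which the observer is a strongly monotone evolution. Monotonicity in a negative norm is familiar from the porous medium equation \cite{Brezis}. The choice of gains follows finite-dimensional designs \cite{Luenberger,ArcakKokotovic,GauthierKupka}.

In Section~\ref{sec:setup} we define weak solutions and the observer. Section~\ref{sec:existence} derives global existence and stability from a single dissipation inequality. In Section~\ref{sec:sync} we prove this inequality, treat velocity measurements at arbitrary Mach number and examine the necessity of the assumptions. We close with extensions to fully discrete observers, to several space dimensions and to larger systems.

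\section{General Setup and Luenberger Observer}\label{sec:setup}

The pressure law $p$ is smooth on $(0,\infty)$ with $p'>0$. A network is a finite directed graph $(\V,\E)$ whose edges are intervals with two distinct end nodes. We write $\E(\nu)$ for the edges at a node $\nu$, and $n^e(\nu)=1$ or $-1$ if $e$ ends or starts at $\nu$. Integrals without a domain extend over the whole network, and $\phi'$ is the derivative along the edges.

Let $w=\Pi$ for \eqref{eq:C} and $w=h$ for \eqref{eq:H}. On a set $\V_p\subset\V$ of \emph{pressure nodes} the values $w^e(\nu)=w^e_\nu(t)$ are known. At all other nodes
\begin{equation}\label{eq:coupling}
\sum_{e\in\E(\nu)}n^e(\nu)m^e(\nu)=m_\nu(t),\qquad w^e(\nu)=w^f(\nu)\quad\text{for } e,f\in\E(\nu),
\end{equation}
with a known outflow $m_\nu$. The nodal data $w_\nu^e$, $m_\nu$ belong to $L^2_{\rm loc}([0,\infty))$. For \eqref{eq:H} these are the conditions of \cite{Reigstad,GGK}. For \eqref{eq:C} they are those of \cite{ColomboGaravello}. In both cases they involve only fluxes, which have traces for every bounded weak solution. The corresponding spaces of test functions consist of functions that are $H^1$ on each edge:
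\begin{align*}
\Vc&=\{\phi:\ \phi\text{ is continuous at all nodes and vanishes on }\V_p\},\\
\Vk&=\Big\{\psi:\ \sum_{e\in\E(\nu)}n^e(\nu)\psi^e(\nu)=0\text{ for all }\nu\notin\V_p\Big\}.
\end{align*}

\begin{definition}\label{def:weak}
Bounded functions $\rho,v$ with $\inf\rho>0$ form a \emph{weak solution} of \eqref{eq:C} if
\begin{align*}
\frac{d}{dt}\int\rho\phi&=\int m\phi'-\sum_{\nu\notin\V_p}m_\nu\phi(\nu),\\
\frac{d}{dt}\int m\psi&=\int\Pi\psi'-\gamma\int\frac{|m|m}{\rho}\psi-\sum_{\nu\in\V_p}\sum_{e\in\E(\nu)}n^e(\nu)w^e_\nu\psi^e(\nu)
\end{align*}
in $\mathcal D'(0,\infty)$ for all $\phi\in\Vc$, $\psi\in\Vk$. For \eqref{eq:H}, replace $m$, $\Pi$, $|m|m/\rho$ by $v$, $h$, $|v|v$ in the second line.
\end{definition}

One field $y\in\{\rho,v,m\}$ is measured on the whole network. We make the following assumptions.
\begin{itemize}
\item[(A1)] \textbf{Bounded state:} There are known positive constants such that $\urho\le\rho\le\bar\rho$ and $|v|\le\bar v$. We denote by $\uc$ and $\bar c$ the minimum and maximum of $\sqrt{p'}$ on $[\urho,\bar\rho]$.
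\item[(A2)] \textbf{Nodal data:} If $y=v$ or $y=m$, each connected component contains a pressure node. If $y=\rho$, the undirected graph contains no cycle and no path between two pressure nodes.
\item[(A3)] \textbf{Subsonic flow, only for $y=m$:} There is $\sigma_0>0$ such that, for a.e.\ $(t,x)$, we have $v(t,x)^2\le p'(r)-\sigma_0$ for all $r\in[\rho(t,x),\bar\rho]$. For convex $p$ this just says $v^2\le p'(\rho)-\sigma_0$.
\end{itemize}

\begin{remark}
Assumption (A2) can be met on every connected network. For $y=v$ or $y=m$ it suffices to know $w$ at one node. For $y=\rho$ one uses a flow meter for each independent cycle or path between pressure nodes. Cutting the pipe at a meter produces two nodes with known outflow, and the flow is a weak solution on the cut network.
\end{remark}

To treat all cases together, we write the system as $\dt u_j+\dx f_j=s_j$, $j=1,2$, and express $u_1=B(u_2,y)$, $f_j$ and $s_j$ through $u_2$ and $y$:
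\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c|c}
\text{case}&(u_1,u_2)&B&f_1&f_2&s_1&s_2&a\\ \hline
(\mathrm C,\rho)&(\rho,m)&y&m&m^2/y+p(y)&0&-\gamma|m|m/y&1\\
(\mathrm H,\rho)&(\rho,v)&y&yv&v^2/2+P'(y)&0&-\gamma|v|v&\urho\\
(\mathrm C,v)&(m,\rho)&\rho y&\rho y^2+p(\rho)&\rho y&-\gamma\rho|y|y&0&\uc^2\\
(\mathrm H,v)&(v,\rho)&y&y^2/2+P'(\rho)&\rho y&-\gamma|y|y&0&\uc^2/\bar\rho\\
(\mathrm C,m)&(m,\rho)&y&y^2/\rho+p(\rho)&y&-\gamma|y|y/\rho&0&\sigma_0\\
(\mathrm H,m)&(v,\rho)&y/\rho&\frac{y^2}{2\rho^2}+P'(\rho)&y&-\gamma|y|y/\rho^2&0&\sigma_0/\bar\rho
\end{array}
\]
The pair $(u_2,y)$ lies in the rectangle given by (A1) and $|m|\le\bar\rho\bar v$. In the first four cases $\partial f_1/\partial u_2\ge a$ on this rectangle. In the last two we enforce this inequality by replacing $f_1$ with
\[
f_1(\bar\rho,y)-\int_\rho^{\bar\rho}\max\{\partial_\rho f_1(r,y),a\}\,dr .
\]
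This does not change $f_1$ along the solution, because $p'(r)-m^2/r^2\ge p'(r)-v^2\ge\sigma_0$ for $\rho\le r\le\bar\rho$. Let $([u_2],[y])$ be the point of the rectangle nearest to $(u_2,y)$. We extend $B,f_2,s_1,s_2$ to $\R^2$ by evaluating them at this point, and we extend $f_1$ by $f_1([u_2],[y])+a(u_2-[u_2])$. From now on all five functions are globally Lipschitz, and
\begin{equation}\label{eq:mono}
\big(f_1(u_2+r,y)-f_1(u_2,y)\big)\,r\ge a r^2\qquad\text{for all }u_2,r,y\in\R .
\end{equation}

Next we define the gain operators. Let $V_j$ be the test space of the equation for $u_j$. Thus $(V_1,V_2)=(\Vc,\Vk)$ if $y=\rho$, and $(V_1,V_2)=(\Vk,\Vc)$ otherwise. Assumption (A2) says exactly that $\phi\in V_2$ and $\phi'=0$ imply $\phi=0$. Hence the Poincar\'e inequality holds on $V_2$. If $y=\rho$, we put $\omega=1$. Otherwise we use a weight, which will absorb the friction term:
\begin{equation}\label{eq:weight}
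\omega=\e^{-\beta\tau},\qquad\text{where }\beta>0,\quad\tau\in\Vc,\quad\int\tau'\phi'=\int\phi\quad\text{for all }\phi\in\Vc .
\end{equation}
The function $\tau$ is continuous and piecewise quadratic, so multiplication by $\omega$ is an automorphism of $V_1$ and of $V_2$.

Let $X=L^2(\E)$ with scalar product $(f,g)=\int\omega fg$ and norm $\|\cdot\|$. We use the norms $\|\phi\|_{V_1}^2=\|\phi\|^2+\|\phi'\|^2$ and $\|\phi\|_{V_2}=\|\phi'\|$, and the embeddings $V_j\subset X\subset V_j^*$. Let $\Lambda_j$ be the positive self-adjoint operator in $X$ with domain $V_j$ and $\|\Lambda_j\phi\|=\|\phi\|_{V_j}$. It extends to an isometry from $X$ onto $V_j^*$. Finally, define the antiderivative $I:X\to V_2$ by
\[
((Iq)',\phi')=(q,\phi')\qquad\text{for all }\phi\in V_2 ,
\]
let $J$ be its adjoint in $X$, and put $K=\Lambda_2I$.

\begin{lem}\label{lem:I}
\begin{enumerate}
\item[(i)] $\|Kq\|\le\|q\|$ for all $q\in X$.
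\item[(ii)] $J$ is bounded from $X$ to $V_1$, and $(\omega Jr)'=-\omega r$.
\item[(iii)] For the weight \eqref{eq:weight} and all $\phi\in V_2$,
\begin{equation}\label{eq:hardy}
\|\omega^{-1}(\omega\phi)'\|^2+\beta\|\phi\|^2=\|\phi'\|^2 .
\end{equation}
In particular, $\Lambda_2^{-1}$ and $I$ have norm at most $\beta^{-1/2}$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $(Iq)'$ is an orthogonal projection of $q$, which gives (i).

Given $r\in X$, let $\Theta\in V_2$ solve $(\Theta',\phi')=(r,\phi)$ for all $\phi\in V_2$. Then $(Iq,r)=((Iq)',\Theta')=(q,\Theta')$, so $Jr=\Theta'$. Test functions supported inside an edge give $(\omega\Theta')'=-\omega r$, and hence an $H^1$-bound on each edge. Integration by parts now yields
\[
\sum_{\nu\in\V}\omega(\nu)\sum_{e\in\E(\nu)}n^e(\nu)(Jr)^e(\nu)\phi^e(\nu)=0\qquad\text{for all }\phi\in V_2 .
\]
At each node, the values allowed in $\Vc$ and in $\Vk$ are each other's annihilators for this pairing. Thus $Jr\in V_1$.

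For (iii), let $g=\omega'/\omega=-\beta\tau'$ and test \eqref{eq:weight} with $\omega\phi^2$. This gives $\int\omega(g^2\phi^2+2g\phi\phi')=-\beta\|\phi\|^2$. Since $\omega^{-1}(\omega\phi)'=\phi'+g\phi$, this is \eqref{eq:hardy}.
\end{proof}

By (ii) and duality, $I$ and $K$ extend to bounded operators $I:V_1^*\to X$ and $K:V_1^*\to V_2^*$. Define Lipschitz maps $\A_j:X\times X\to V_j^*$ by
\[
\langle\A_j(u_2,y),\phi\rangle=\int f_j(u_2,y)(\omega\phi)'+(s_j(u_2,y),\phi),
\]
and let $\langle b_j(t),\phi\rangle$ be the nodal term in the equation for $u_j$ in Definition~\ref{def:weak}, evaluated at $\omega\phi$. A weak solution then satisfies
\begin{equation}\label{eq:plant}
\dt u_j=\A_j(u_2,y)+b_j\quad\text{in }V_j^*,\qquad u_1=B(u_2,y).
\end{equation}
Given possibly perturbed data $\tilde y$ and $\tilde b=(\tilde b_1,\tilde b_2)$, and parameters $\kappa,\mu>0$, the \emph{observer system} is
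\begin{equation}\label{eq:observer}
\begin{aligned}
\dt\hat u_1&=\A_1(\hat u_2,\tilde y)+\tilde b_1+\mu\Lambda_1\big(B(\hat u_2,\tilde y)-\hat u_1\big),\\
\dt\hat u_2&=\A_2(\hat u_2,\tilde y)+\tilde b_2-\kappa\mu K\Lambda_1\big(B(\hat u_2,\tilde y)-\hat u_1\big).
\end{aligned}
\end{equation}
These equations hold in $V_j^*$, so they make sense for $\tilde y(t)\in L^2$. By \eqref{eq:plant}, the true state solves \eqref{eq:observer} with the exact data $(y,b)$.

\begin{remark}
Take a pipe $(0,\ell)$ with $y=\rho$ and with $m$ known at both ends. For $k=\pi/\ell,2\pi/\ell,\dots$ we have $\Lambda_1\cos kx=\sqrt{1+k^2}\cos kx$ and $K\cos kx=\sin kx$. So each mode is nudged with a strength proportional to its frequency, and $K$ is a Hilbert transform.
\end{remark}

\section{Existence of solutions}\label{sec:existence}

We work abstractly, since the argument will be used for several systems. Let $\bV\subset\bX$ be separable Hilbert spaces with dense and continuous embedding, and let $\Lambda$ be associated with them as above. Set
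\[
\|\xi\|_-=\|\Lambda^{-1/2}\xi\| .
\]
The completion $\bH$ of $\bX$ in this norm is the interpolation space halfway between $\bX$ and $\bV^*$. For \eqref{eq:observer} we take $\bX=X\times X$ and $\bV=V_1\times V_2$, and $\|\cdot\|_-$ is a norm of type $H^{-1/2}$. The measurements take values in a separable Hilbert space $Y$.

\begin{definition}\label{def:diss}
A \emph{metric} is an isomorphism $\M:\bX\to\bV$ that is symmetric in $\bX$ and for which $|\xi|_\M^2=(\xi,\M\xi)$ is equivalent to $\|\xi\|_-^2$. A Lipschitz map $\N:\bX\times Y\to\bV^*$ is \emph{dissipative with rate $\lambda$} if there are a metric $\M$ and $c>0$ such that
\begin{equation}\label{eq:diss}
\langle\N(u+\xi,y)-\N(u,y),\M\xi\rangle\le-\lambda|\xi|_\M^2-c\|\xi\|^2\qquad\text{for all }u,\xi\in\bX,\ y\in Y .
\end{equation}
\end{definition}

Since $|\xi|_\M\le C\|\xi\|$, a map that is dissipative with rate $0$ is dissipative with some positive rate. By a solution of
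\begin{equation}\label{eq:abstract}
\dt u=\N(u,y)+b
\end{equation}
we mean a function in $L^2_{\rm loc}([0,\infty);\bX)\cap H^1_{\rm loc}([0,\infty);\bV^*)$ that satisfies the equation for a.e.\ $t$.

\begin{thm}\label{thm:existence}
Let $\N$ be dissipative with rate $\lambda>0$. For all $u_0\in\bH$ and $(y,b)\in L^2_{\rm loc}([0,\infty);Y\times\bV^*)$, equation \eqref{eq:abstract} has a unique solution with $u(0)=u_0$. Every solution is continuous with values in $\bH$. If $\hat u$ is the solution for $\hat u_0$ and $(\tilde y,\tilde b)$, then for all $t\ge0$
\begin{multline}\label{eq:ISS}
\|\hat u(t)-u(t)\|_-^2+\int_0^t\e^{-2\lambda(t-s)}\|\hat u(s)-u(s)\|^2\,ds\\
\le C\e^{-2\lambda t}\|\hat u_0-u_0\|_-^2+C\int_0^t\e^{-2\lambda(t-s)}\eta(s)^2\,ds,
\end{multline}
where $\eta=\|\tilde y-y\|_Y+\|\tilde b-b\|_{\bV^*}$ and $C$ does not depend on $t$ or the data.
\end{thm}

\begin{proof}
Equip $\bH$ with the norm $|\cdot|_\M$ and consider the triple $\bX\subset\bH\subset\bX'$ with pivot space $\bH$. The map $g\mapsto\langle g,\M\,\cdot\,\rangle$ is an isomorphism from $\bV^*$ onto $\bX'$, and on $\bX$ it agrees with the embedding of this triple. We use it to identify $\bV^*$ with $\bX'$. By \eqref{eq:diss}, the operators
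\[
A(t)u=\N(0,y(t))-\N(u,y(t))
\]
from $\bX$ to $\bX'$ are strongly monotone and Lipschitz, uniformly in $t$. They are measurable in $t$ and vanish at $0$. For such operators, $\dt u+A(t)u=g$ has a unique solution in $L^2(0,T;\bX)\cap H^1(0,T;\bX')$ for every $g\in L^2(0,T;\bX')$ and every initial value in $\bH$ \cite[Theorem 30.A]{Zeidler}. We apply this for every $T$ with $g=\N(0,y)+b$.

Functions $\xi$ in this class are continuous in $\bH$ and satisfy $\frac{d}{dt}|\xi|_\M^2=2\langle\dt\xi,\M\xi\rangle$ \cite[Proposition 23.23]{Zeidler}. For $\xi=\hat u-u$, the Lipschitz continuity in $y$ and \eqref{eq:diss} give
\[
\frac{d}{dt}|\xi|_\M^2\le-2\lambda|\xi|_\M^2-2c\|\xi\|^2+C\eta\|\xi\|\le-2\lambda|\xi|_\M^2-c\|\xi\|^2+C\eta^2 .
\]
Multiplying by $\e^{2\lambda t}$ and integrating proves \eqref{eq:ISS}.
\end{proof}

All metrics in this paper come from the following construction.

\begin{lem}\label{lem:metric}
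Let $\bV_1\subset\bX_1$ and $\bV_2\subset\bX_2$ be two pairs as above, and let $\M_2$ be a metric for the second. Let $I:\bX_1\to\bV_2$ be bounded, and assume that the adjoint $J$ of $I:\bX_1\to\bX_2$ is bounded from $\bX_2$ to $\bV_1$. For $\theta,\kappa>0$ put
\[
z=\xi_2+\kappa\M_2^{-1}I\xi_1,\qquad \M\xi=\big(\theta\Lambda_1^{-1}\xi_1+\kappa Jz,\ \M_2z\big).
\]
Then $\M$ is a metric on $\bX_1\times\bX_2$, and $|\xi|_\M^2=\theta\|\xi_1\|_-^2+|z|_{\M_2}^2$.
\end{lem}

\begin{proof}
The maps $\xi\mapsto(\xi_1,z)$ and $(\xi_1,z)\mapsto\M\xi$ are triangular with isomorphisms on the diagonal. So $\M$ is an isomorphism onto $\bV_1\times\bV_2$. For a second vector $\tilde\xi$ we have $(\tilde\xi,\M\xi)=\theta(\tilde\xi_1,\Lambda_1^{-1}\xi_1)+(\M_2\tilde z,z)$, which gives the symmetry and the formula for $|\xi|_\M$.

By duality, $I$ is also bounded from $\bV_1^*$ to $\bX_2$, and $\M_2^{-1}$ from $\bX_2$ to $\bV_2^*$. Hence $\M_2^{-1}I$ is bounded from $\bX_1$ to $\bX_2$ and from $\bV_1^*$ to $\bV_2^*$. Interpolation gives $\|z-\xi_2\|_-\le C\|\xi_1\|_-$, and the norm equivalence follows.
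\end{proof}

\section{Exponential synchronization}\label{sec:sync}

In one of the six cases the observer needs a further assumption.
\begin{itemize}
\item[(A4)] \textbf{Mach number, only in case $(\mathrm C,v)$:} $3\bar v\bar c\le\uc^2$.
\end{itemize}
This bound depends neither on the network nor on the friction. Our main result is the following.

\begin{thm}\label{thm:main}
Consider \eqref{eq:C} or \eqref{eq:H} with measurements of $\rho$, $v$ or $m$, and let $\lambda>0$. There are parameters $\beta,\kappa,\mu$ and a constant $C$, depending only on $\lambda$, the network, $p$, $\gamma$ and the constants in the assumptions, such that the following holds for every weak solution $u$ satisfying (A1)--(A4).

For every $\hat u_0\in L^2(\E)^2$ and all locally square integrable data $(\tilde y,\tilde b)$, the observer system \eqref{eq:observer} has a unique global solution $\hat u$, and the error bound \eqref{eq:ISS} holds. In particular, for exact data,
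\[
\|\hat u(t)-u(t)\|_-^2+\int_t^{t+1}\|\hat u(s)-u(s)\|_{L^2(\E)}^2\,ds\le C\e^{-2\lambda t}\|\hat u_0-u_0\|_{L^2(\E)}^2\qquad\text{for all }t\ge0 .
\]
\end{thm}

\begin{remark}
If the flow is only given on $[0,T]$, then \eqref{eq:ISS} holds on $[0,T]$ with the same constants. If the total variation of $u(t)$ is bounded in time, one also obtains $L^2$-convergence at each instant. Indeed, mollifying $u(t)$ and cutting it off near the nodes gives $\phi\in\bV$ with $\|u(t)-\phi\|+\eps\|\Lambda\phi\|\le C\eps^{1/2}$ for $0<\eps\le1$. Therefore
\[
\|\e^{-\eps\Lambda}\hat u(t)-u(t)\|\le\eps^{-1/2}\|\hat u(t)-u(t)\|_-+C\eps^{1/2}.
\]
For exact data and $\eps=\e^{-\lambda t}$, the right-hand side is $O(\e^{-\lambda t/2})$.
\end{remark}

\subsection{General strategy of the proof of Theorem \ref{thm:main}}

Let $\N$ be the right-hand side of \eqref{eq:observer} without $\tilde b$. Both $u$ and $\hat u$ solve equations of the form \eqref{eq:abstract}, so by Theorem~\ref{thm:existence} it suffices to show that $\N$ is dissipative with rate $\lambda$. For a function $g$ of the state and of $y$, we write $\delta g=g(u+\xi,y)-g(u,y)$.

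The next lemma holds for any two pairs $V_j\subset X_j$, any Lipschitz maps $\A_j:X_2\times Y\to V_j^*$ and $B:X_2\times Y\to X_1$, and any $I$, $J$ as in Lemma~\ref{lem:metric} for which $K=\Lambda_2I$ has norm at most one.

\begin{lem}\label{lem:two}
Suppose that there are constants $\alpha,L>0$ and $L_1,L_2,L_B\ge0$ such that, for all arguments and all $r\in X_2$,
\begin{gather*}
\|\delta\A_j\|_{V_j^*}\le L_j\|\xi_2\|,\qquad\|\delta B\|\le L_B\|\xi_2\|,\\
|\langle\delta\A_1,Jr\rangle|\le L\|\xi_2\|\|r\|,\qquad\langle\delta\A_1,J\xi_2\rangle\le-\alpha\|\xi_2\|^2 .
\end{gather*}
If
\begin{equation}\label{eq:gap}
\alpha>L_2L_B+2\sqrt{L_2L_BL},
\end{equation}
then there are $\kappa>0$ and $\zeta>L_B$ such that
\[
D:=\kappa\alpha-L_2-\Gamma\zeta>0,\qquad\text{where }\Gamma=\kappa(L_2+\kappa L).
\]
For any such pair and any $\lambda>0$ with
\begin{equation}\label{eq:rate}
\lambda\,\|\Lambda_2^{-1}\|\,S<1,\qquad S:=\frac{(1+\kappa\zeta)^2}{D}+\frac{\zeta}{L},
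\end{equation}
the map $\N$ is dissipative with rate $\lambda$ for all sufficiently large $\mu$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{eq:gap} is the infimum of $L_2/\kappa+L_2L_B+\kappa LL_B$ over $\kappa>0$. This gives $\kappa$, and we take $\zeta$ close to $L_B$.

Let $\mu$ be so large that $L_B+L_1/\mu\le\zeta$. We use the metric of Lemma~\ref{lem:metric} with $\M_2=\Lambda_2^{-1}$ and $\theta=\Gamma/(\zeta\mu)$, so that $z=\xi_2+\kappa K\xi_1$. For every $q\in X_1$ we have $\langle K\Lambda_1q,\Lambda_2^{-1}z\rangle=\langle\Lambda_1q,Jz\rangle$. Hence the two gain terms that involve $z$ cancel, and
\[
\langle\delta\N,\M\xi\rangle=\theta\langle\delta\A_1,\Lambda_1^{-1}\xi_1\rangle+\theta\mu(\delta B-\xi_1,\xi_1)+\kappa\langle\delta\A_1,Jz\rangle+\langle\delta\A_2,\Lambda_2^{-1}z\rangle .
\]
Write $x_j=\|\xi_j\|$. The first two terms together are at most $\theta\mu(\zeta x_1x_2-x_1^2)$. The third is at most $-\kappa\alpha x_2^2+\kappa^2Lx_1x_2$, and the fourth is at most $L_2x_2(x_2+\kappa x_1)$. Adding these bounds gives
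\[
\langle\delta\N,\M\xi\rangle\le-\mathcal D,\qquad\mathcal D:=\frac{\Gamma}{\zeta}(x_1-\zeta x_2)^2+Dx_2^2 .
\]
The quadratic form $\mathcal D$ is positive definite and independent of $\mu$.

It remains to identify the rate. We have $\|z\|\le(1+\kappa\zeta)x_2+\kappa(x_1-\zeta x_2)$ and $\kappa^2/\Gamma\le1/L$, so the Cauchy--Schwarz inequality gives $\|z\|^2\le S\mathcal D$. Thus
\[
|\xi|_\M^2\le\theta\|\Lambda_1^{-1}\|x_1^2+\|\Lambda_2^{-1}\|S\mathcal D\le\big(C/\mu+\|\Lambda_2^{-1}\|S\big)\mathcal D .
\]
By \eqref{eq:rate}, for large $\mu$ we get $\lambda|\xi|_\M^2\le(1-\eps)\mathcal D$ with some $\eps>0$. This implies \eqref{eq:diss}.
\end{proof}

\begin{remark}
The mixed term in $|\xi|_\M^2$ is $2\kappa(\xi_1,J\xi_2)$. It corresponds to the functionals $\mathcal F_1$ and $\mathcal F_2$ of \cite{GGK}. There they are small corrections to the relative energy, whereas here $\kappa$ may be large.
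\end{remark}

\subsection{Proof for measurement of $\rho$, $v$ or $m$}\label{sec:proof}

Lemma~\ref{lem:I}(ii) gives
\begin{equation}\label{eq:key}
\langle\delta\A_1,Jr\rangle=-(\delta f_1,r)+(I\delta s_1,r)\qquad\text{for all }r\in X .
\end{equation}
Below, $\Lip$ denotes the Lipschitz constant with respect to $u_2$.

\emph{Measurement of $\rho$.} Here $s_1=0$ and $L_B=0$. By \eqref{eq:mono} and \eqref{eq:key}, Lemma~\ref{lem:two} applies with $\alpha=a$ and $L=\Lip f_1$. Take $\zeta=\kappa^{-2}$. As $\kappa\to\infty$ we have $D\to\infty$ and $S\to0$, so \eqref{eq:rate} holds for large $\kappa$.

\emph{Measurement of $v$ or $m$.} Let $0<\eps<a$. By Lemma~\ref{lem:I}(iii), $\|I\delta s_1\|\le\eps\|\xi_2\|$ for all large $\beta$. Since $s_2=0$, identity \eqref{eq:hardy} also gives
\begin{equation}\label{eq:A2}
\|\delta\A_2\|_{V_2^*}\le\|\delta f_2\| .
\end{equation}
For all large $\beta$ we may therefore take
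\[
\alpha=a-\eps,\qquad L=\Lip f_1+\eps,\qquad L_2=\Lip f_2,\qquad L_B=\Lip B .
\]
For $y=m$ we have $L_2=0$, and in case $(\mathrm H,v)$ we have $L_B=0$. In these cases \eqref{eq:gap} holds. In case $(\mathrm C,v)$ we have $a=\uc^2$, $\Lip f_1\le\bar c^2+\bar v^2$ and $L_2,L_B\le\bar v$. Assumption (A4) implies $\bar v\le\uc/3\le\bar c/3$, and hence
\begin{equation}\label{eq:mach}
2\bar v^2+2\bar v\sqrt{\bar c^2+\bar v^2}\le\frac{2+2\sqrt{10}}{9}\,\uc^2<\uc^2 .
\end{equation}
So \eqref{eq:gap} holds for small $\eps$ in this case too.

Fix $\eps$, $\kappa$ and $\zeta$. Then $S$ does not depend on $\beta$, while $\|\Lambda_2^{-1}\|\le\beta^{-1/2}$. Thus \eqref{eq:rate} holds for large $\beta$. The constant $L_1$ depends on $\beta$, but it only affects $\mu$, which is chosen last.

In all cases $\N$ is dissipative with rate $\lambda$, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:existence}.\qed

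\subsection{Measurement of $v$ at arbitrary Mach number}

We do not know whether (A4) can be removed for an observer of the form \eqref{eq:observer}. It can be removed if the data of a time window are processed together.

\begin{thm}\label{thm:window}
Consider case $(\mathrm C,v)$ under (A1) and (A2) only, and let $T>0$ be arbitrary. There are $N$, $\beta$, $\eps$ and $C$, independent of the solution, such that the following holds with $\chi(t)=\sin^N(\pi t/T)$. For all square integrable data $(\tilde y,\tilde b)$ on $(0,T)$, the iteration \eqref{eq:iteration} below converges geometrically from any starting point to a unique limit $\hat\rho$. With $\hat m=B(\hat\rho,\tilde y)$,
\[
\int_0^T\chi\,\big(\|\hat\rho-\rho\|^2+\|\hat m-m\|^2\big)\,dt\le C\int_0^T\chi\,\eta^2\,dt .
\]
\end{thm}

Applied to the windows $(t-T,t)$, this is a causal estimator. It needs no initial state, and for exact data it is exact on the whole window.

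The proof compares two quadratic inequalities. For two states with the same velocity, $\delta\rho\,\delta\Pi-(\delta m)^2=\delta\rho\,\delta p$ is positive at every Mach number. On the other hand, the balance laws force a weighted integral of this expression to be almost nonpositive. The same structure appears in the study of sets without rank-one connections \cite{Sverak}, and our iteration is modelled on the solution of nonlinear Beltrami equations \cite{AIM}.

Let $\mathcal X$ be the space of $X$-valued functions with finite norm $\|r\|_\chi^2=\int_0^T\chi\|r\|^2dt$. Let $\mathcal Z\subset\mathcal X^4$ be the closed subspace of all $Z=(r,F,W,G)$ such that
\[
\dt\Lambda_2^{-1}r=F,\qquad\dt\Lambda_2^{-1}W=-G\qquad\text{in }\mathcal D'(0,T;X).
\]

\begin{lem}\label{lem:carleman}
Let $\eps>0$. Choose $N\ge3$ with $4N\le\eps(N-1)^2$, and $\beta\ge2N\pi^2/(\eps T^2)$. Then every $Z\in\mathcal Z$ satisfies
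\[
2(r,G)_\chi\le(1+\eps)\|F\|_\chi^2+\|W\|_\chi^2+\eps\|r\|_\chi^2 .
\]
\end{lem}

\begin{proof}
The operator $\Lambda_2^{-1}$ is compact, so we may expand in eigenfunctions of $\Lambda_2$ and consider one mode, with eigenvalue $k\ge\sqrt\beta$. Then the four functions are scalar, and $g=r/k$ satisfies $\dot g=F$, while $\dot W=-kG$. By dilation about $T/2$, we can approximate $g$ and $W$ in the $\chi$-weighted $H^1$-norm by functions in $H^1(0,T)$. So we may assume $g,W\in H^1(0,T)$, and no boundary terms appear below.

With $l=\dot\chi/\chi$, two integrations by parts give
\[
2(r,G)_\chi=2(W,\dot g+lg)_\chi\le\|W\|_\chi^2+\|\dot g+lg\|_\chi^2=\|W\|_\chi^2+\|\dot g\|_\chi^2-\int_0^T\chi\,\dot l\,g^2\,dt .
\]
Put $\vartheta=\pi t/T$. Then $-\dot l=N(\pi/T)^2(1+\cot^2\vartheta)$. Another integration by parts yields
\[
(N-1)\|g\cot\vartheta\|_\chi^2=\|g\|_\chi^2-\frac{2T}{\pi}(g\cot\vartheta,\dot g)_\chi ,
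\]
and by Young's inequality
\[
\|g\cot\vartheta\|_\chi^2\le\frac{2}{N-1}\|g\|_\chi^2+\frac{4T^2}{\pi^2(N-1)^2}\|\dot g\|_\chi^2 .
\]
Consequently
\[
-\int_0^T\chi\,\dot l\,g^2\,dt\le\frac{2N\pi^2}{T^2}\|g\|_\chi^2+\frac{4N}{(N-1)^2}\|\dot g\|_\chi^2\le\eps\|r\|_\chi^2+\eps\|F\|_\chi^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Fix $\eps>0$ with $\eps(3+\bar v^2)\le\uc^2$. Choose $N$ and $\beta$ as in Lemma~\ref{lem:carleman}, with $\beta$ so large that also $\beta^{-1/2}\Lip s_1\le\eps$. On $\mathcal X^4$ define
\[
|Z|^2=(1+\eps)\big(\|r\|_\chi^2+\|F\|_\chi^2\big)+\|W\|_\chi^2+\|G\|_\chi^2,\qquad\Sigma Z=r+G ,
\]
and let $\mathcal R$ be the orthogonal projection onto $\mathcal Z$ in this norm. The lemma says that $\|\Sigma Z\|_\chi\le|Z|$ on $\mathcal Z$, so $\Sigma\mathcal R$ has norm at most one. For $\varrho\in\mathcal X$ put
\[
\tilde\Phi(\varrho)=\Big(\varrho,\ \Lambda_2^{-1}\big(\A_2(\varrho,\tilde y)+\tilde b_2\big),\ KB(\varrho,\tilde y),\ -I\big(\A_1(\varrho,\tilde y)+\tilde b_1\big)\Big).
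\]
The iteration is
\begin{equation}\label{eq:iteration}
\Sigma\tilde\Phi(\varrho^{i+1})=\Sigma\mathcal R\tilde\Phi(\varrho^i).
\end{equation}

Let $Z=(r,F,W,G)$ be a difference of two values of $\tilde\Phi$, and let $q=\delta f_2=\delta B$. By \eqref{eq:A2} and Lemma~\ref{lem:I}(i), $\|F\|_\chi$ and $\|W\|_\chi$ are at most $\|q\|_\chi$. By \eqref{eq:key}, $G=\delta f_1-I\delta s_1$. Since
\[
f_1=[\varrho][\tilde y]^2+p([\varrho])+\uc^2(\varrho-[\varrho]),\qquad f_2=[\varrho][\tilde y],
\]
we have pointwise $r\,\delta f_1\ge q^2+\uc^2r^2$ and $|q|\le\bar v|r|$. Therefore
\begin{align*}
\|\Sigma Z\|_\chi^2-|Z|^2&=2(r,G)_\chi-(1+\eps)\|F\|_\chi^2-\|W\|_\chi^2-\eps\|r\|_\chi^2\\
&\ge\big(2\uc^2-3\eps-\eps\bar v^2\big)\|r\|_\chi^2\ \ge\ \uc^2\|r\|_\chi^2 .
\end{align*}
Moreover $(r,\Sigma Z)_\chi\ge\|r\|_\chi^2$ and $\|\Sigma Z\|_\chi\le C\|r\|_\chi$. So $\Sigma\tilde\Phi$ is strongly monotone and Lipschitz, hence a bi-Lipschitz bijection of $\mathcal X$. It also follows that $|Z|\le k_0\|\Sigma Z\|_\chi$ with a constant $k_0<1$ that is independent of the data. Thus \eqref{eq:iteration} is a contraction in the variable $\Sigma\tilde\Phi(\varrho)$. Its limit $\hat\rho$ is the unique zero of $\Psi=\Sigma(1-\mathcal R)\tilde\Phi$, and
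\[
\|\Psi(\varrho+r)-\Psi(\varrho)\|_\chi\ge(1-k_0)\|r\|_\chi\qquad\text{for all }\varrho,r\in\mathcal X.
\]
Let $\Phi$ be the map $\tilde\Phi$ for the exact data. By \eqref{eq:plant}, $\Phi(\rho)\in\mathcal Z$. Hence
\[
(1-k_0)\|\hat\rho-\rho\|_\chi\le\|\Psi(\rho)\|_\chi=\big\|\Sigma(1-\mathcal R)\big(\tilde\Phi(\rho)-\Phi(\rho)\big)\big\|_\chi\le C\Big(\int_0^T\chi\,\eta^2\,dt\Big)^{1/2}.
\]
The bound for $\hat m$ follows because $B$ is Lipschitz.
\end{proof}

\subsection{Necessity of the assumptions and of an unbounded gain}

Let $\gamma=0$. If (A2) or (A3) is dropped, then different solutions can produce identical data, so no estimator can succeed.
\begin{itemize}
\item On a component without a pressure node, all states of rest with constant density have the same $v$, $m$ and nodal data.
\item Suppose that there is a cycle or a path between two pressure nodes. Let the gas move along it with constant density and small constant speed. Elsewhere let it rest, at the density that gives the same value of $w$. Reversing the flow changes neither $\rho$ nor the nodal data.
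\item For convex $p$ and $m\ne0$, the function $\rho\mapsto w(\rho,m)$ has a strict minimum at the sonic density. So arbitrarily close to a sonic state there are two constant flows in a pipe with the same $m$ and $w$.
\end{itemize}

We now show that the gain has to be unbounded. The underlying effect is classical, see e.g.\ \cite{LegerVasseur}: displacing a shock by $\eps$ costs $\sqrt\eps$ in $L^2$. The point is that no correction of size $\eps$ in $L^2$ can prevent this. Write \eqref{eq:C} or \eqref{eq:H} with $\gamma=0$ as $\dt u+\dx f(u)=0$. Let $u=u_\pm$ for $\pm(x-\sigma t)>0$ be a Lax shock, so that three characteristic families strictly enter the shock and one strictly leaves it. Let $\Omega=(0,t_0)\times(-x_0,x_0)$.

\begin{prop}\label{prop:nogo}
There is a piecewise constant function $\xi_0$ with the following property. Let $\hat u^\eps$ be weak solutions in $\Omega$ of
\[
\dt\hat u^\eps+\dx f(\hat u^\eps)=g^\eps,\qquad\hat u^\eps(0)=u(0)+\eps\xi_0,
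\]
with $g^\eps\in L^2(\Omega)$ and with values in a fixed compact set away from vacuum. Then
\[
\eps^{-1}\big(\|\hat u^\eps-u\|_{L^2(\Omega)}+\|g^\eps\|_{L^2(\Omega)}\big)\to\infty\qquad\text{as }\eps\to0^+ .
\]
\end{prop}

The nudging terms of \cite{GGK,CG} satisfy $|g^\eps|\le C\mu|\hat u^\eps-u|$. So for these observers both \eqref{eq:ISS} and the bound of \cite[Theorem 4.2]{GGK} fail, for every $\mu$ and however weak the shock is. The same applies to any gain that is bounded on $L^2$. Weaker forms of convergence are not excluded.

\begin{proof}
Let $\lambda_i^\pm$ be the eigenvalues of $Df(u_\pm)$, with dual bases $r_i^\pm$, $l_i^\pm$ of right and left eigenvectors. Choose $l\ne0$ orthogonal to the right eigenvector of the outgoing family. For $t\ge0$ and $\pm(x-\sigma t)\ge0$ define
\[
\phi(t,x)=\sum_{i=1}^2(l\cdot r_i^\pm)\,\Big(1-t-\frac{|x-\sigma t|}{|\lambda_i^\pm-\sigma|}\Big)_+\,l_i^\pm .
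\]
Both traces on the shock equal $(1-t)_+l$, so $\phi$ is Lipschitz, and it has bounded support. Only incoming families contribute, so $\dt\phi+Df(u)^{T}\dx\phi=0$ a.e. Choose $i$ with $l\cdot r_i^+\ne0$, and let $\xi_0=r_i^+$ for $x>0$ and $\xi_0=0$ for $x<0$. Then $c_0=\int_\R\xi_0\cdot\phi(0,x)\,dx\ne0$.

Suppose that the assertion fails. Along a sequence, $(\hat u^\eps-u)/\eps$ is then bounded in $L^2(\Omega)$, and $g^\eps/\eps$ converges weakly to some $g\in L^2(\Omega)$. The remainder $f(\hat u^\eps)-f(u)-Df(u)(\hat u^\eps-u)$ is $O(\eps^2)$ in $L^1(\Omega)$. Test the difference of the two equations with $\phi_\vartheta(t,x)=\phi(t/\vartheta,x/\vartheta)$ for small $\vartheta>0$, divide by $\eps$ and let $\eps\to0$. We obtain
\[
|c_0|\vartheta=\Big|\int_\Omega g\cdot\phi_\vartheta\Big|\le C\vartheta\,\|g\|_{L^2(\operatorname{supp}\phi_\vartheta)} .
\]
This is impossible as $\vartheta\to0$.
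\end{proof}

\subsection{Extension to fully discrete observers}

Divide the edges into cells with lengths between $\Delta x/2$ and $\Delta x$. Let $\bX_\Delta\subset\bX$ be the piecewise constant functions, let $Q$ denote cell averaging, and put $t_k=k\Delta t$. With $\N$ and $\M$ from the proof of Theorem~\ref{thm:main} and any $\hat u^0\in\bX_\Delta$, define $\hat u^k\in\bX_\Delta$ by
\begin{equation}\label{eq:scheme}
(\hat u^k-\hat u^{k-1},\M\varphi)=\int_{t_{k-1}}^{t_k}\langle\N(\hat u^k,\tilde y)+\tilde b,\M\varphi\rangle\,dt\qquad\text{for all }\varphi\in\bX_\Delta .
\end{equation}
For piecewise constant $\tilde y$, the nonlocal operators enter only through matrices that are fixed in advance.

\begin{thm}\label{thm:discrete}
Under the assumptions of Theorem~\ref{thm:main}, the scheme \eqref{eq:scheme} is uniquely solvable for all step sizes. Put $q=(1+2\lambda\Delta t)^{-1}$ and
\[
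E_\Delta=\sup_t\|u(t)-Qu(t)\|+\sup_{|t-s|\le\Delta t}\|u(t)-u(s)\|+\|\eta\|_{L^\infty(0,\infty)} .
\]
Then, with $C$ independent of $k$, $\Delta x$ and $\Delta t$,
\[
\|\hat u^k-u(t_k)\|_-^2+\Delta t\sum_{i=1}^kq^{k-i+1}\|\hat u^i-u(t_i)\|^2\le Cq^k\|\hat u^0-u_0\|_-^2+CE_\Delta^2 .
\]
\end{thm}

\begin{proof}
Each step is a continuous, strongly monotone equation in finite dimensions, so it has a unique solution. Let $R$ be the projection onto $\bX_\Delta$ that is orthogonal for $|\cdot|_\M$. We first show that
\begin{equation}\label{eq:ritz}
\|u-Ru\|\le C\|u-Qu\| .
\end{equation}
Given $\varphi\in\bX_\Delta$, multiply it on each cell by the quadratic bubble function of height one, and call the result $\phi\in\bV$. Then $\|\varphi\|^2\le C(\varphi,\phi)\le C\|\varphi\|_-\|\Lambda^{1/2}\phi\|$ and $\|\Lambda^{1/2}\phi\|^2\le\|\phi\|\|\Lambda\phi\|\le C\Delta x^{-1}\|\varphi\|^2$. Hence $\|\varphi\|\le C\Delta x^{-1/2}\|\varphi\|_-$. The function $g=u-Qu$ has mean zero on each cell, so $\|g\|_{\bV^*}\le C\Delta x\|g\|$ and $\|g\|_-^2\le\|g\|\|g\|_{\bV^*}\le C\Delta x\|g\|^2$. Together these bounds give $\|Rg\|\le C\|g\|$. Since $u-Ru=g-Rg$, we obtain \eqref{eq:ritz}.

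Now let $\xi^k=\hat u^k-Ru(t_k)$. Integrate the equation for $u$ over $(t_{k-1},t_k)$, test it with $\M\xi^k$ and subtract it from \eqref{eq:scheme}. On this interval $\|u(t)-Ru(t_k)\|\le CE_\Delta$ by \eqref{eq:ritz}. So \eqref{eq:diss} and Young's inequality give
\[
(1+2\lambda\Delta t)|\xi^k|_\M^2+c\Delta t\|\xi^k\|^2\le|\xi^{k-1}|_\M^2+C\Delta t\,E_\Delta^2 .
\]
We iterate this inequality and use $\Delta t\sum_{j\ge1}q^j=1/(2\lambda)$. By \eqref{eq:ritz}, replacing $Ru$ with $u$ adds at most $CE_\Delta^2$.
\end{proof}

\begin{remark}
Suppose that there is one sensor in each cell, read once per time step. If the total variation of $u(t)$ is bounded in time, the equations give $\|u(t)-u(s)\|_{L^1}\le C|t-s|$. Then $E_\Delta$ is at most $C(\Delta x+\Delta t)^{1/2}$ plus the errors of the sensors and of the nodal data. So the scheme is accurate uniformly in time for flows with shocks. For uniformly Lipschitz flows the exponent $1/2$ improves to $1$, which is the order obtained in \cite{CG}.
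\end{remark}

\subsection{Extension to several space dimensions}

Let $\Omega$ be a flat torus or a smooth bounded convex domain in $\R^d$, and let $V_1$ consist of the $H^1$ vector fields that are tangential on $\partial\Omega$. We consider weak solutions of the frictionless Euler equations with impermeable walls:
\[
\frac{d}{dt}\int_\Omega\rho\phi=\int_\Omega m\cdot\nabla\phi,\qquad
\frac{d}{dt}\int_\Omega m\cdot\psi=\int_\Omega(m\otimes v):\nabla\psi+p(\rho)\operatorname{div}\psi
\]
for all $\phi\in H^1(\Omega)$ and $\psi\in V_1$. The mean density $\rho_*$ is constant in time, and we assume that it is known.

Put $u_1=m\in X_1=L^2(\Omega)^d$ and $u_2=\rho-\rho_*\in X_2$, where $X_2$ consists of the $L^2$ functions with mean zero. Let $V_2=H^1(\Omega)\cap X_2$ with norm $\|\nabla\phi\|$, and define $I$ by $(\nabla Iq,\nabla\phi)=(q,\nabla\phi)$ for $\phi\in V_2$. We define $\A_1$ and $\A_2$ by the right-hand sides of the momentum and mass equations, with the pressure $p([\rho])+\uc^2(\rho-[\rho])$, the mass flux $B$, and a tensor $\mathsf T$ in place of $m\otimes v$:
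\begin{align*}
B&=[\rho][y],&\mathsf T&=[\rho]\,[y]\otimes[y]&&\text{if }y=v,\\
B&=[y],&\mathsf T&=[y]\otimes[y]\,/\max\{[\rho],|[y]|/\bar v\}&&\text{if }y=m .
\end{align*}
Here $[y]$ is the projection onto the ball of radius $\bar v$ or $\bar\rho\bar v$, respectively.

\begin{thm}\label{thm:multi}
Assume (A1). If $m$ is measured, let $\bar v<\uc$. If $v$ is measured, let $3\bar v\bar c\le\uc^2$. Then there are $\kappa,\mu,\lambda>0$ such that the observer \eqref{eq:observer} is globally well-posed and satisfies \eqref{eq:ISS} for every weak solution with these bounds.
\end{thm}

\begin{proof}
As in Lemma~\ref{lem:I}, $\|K\|\le1$ and $Jr=\nabla\Theta$, where $-\Delta\Theta=r$ with periodic or homogeneous Neumann conditions. We have $\Theta\in H^2$ and $\|\nabla^2\Theta\|\le\|r\|$, by Parseval's identity on the torus and by \cite[Section 3.1]{Grisvard} on convex domains. So $J$ is bounded from $X_2$ to $V_1$, and $\operatorname{div}Jr=-r$.

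In the Frobenius norm, $\mathsf T$ has Lipschitz constant at most $\bar v^2$ with respect to $\rho$. The hypotheses of Lemma~\ref{lem:two} therefore hold with $\alpha=\uc^2-\bar v^2$ and $L=\bar c^2+\bar v^2$. For $y=m$ we take $L_2=L_B=0$, and \eqref{eq:gap} reduces to $\alpha>0$. For $y=v$ we take $L_2=L_B=\bar v$, and \eqref{eq:gap} follows from \eqref{eq:mach}. Theorem~\ref{thm:existence} completes the proof.
\end{proof}

For $d\ge2$, one initial state can have infinitely many bounded entropy solutions \cite{DLS}. Theorem~\ref{thm:multi} needs no uniqueness. Within the stated bounds, the observer follows whichever solution is measured.

\subsection{Extension to triangular systems and the full Euler equations}

Finally, consider $n$ balance laws $\dt u_j+\dx f_j(u)=s_j(u)$, of which only $y=u_1$ is measured. The solution takes values in a known product of compact intervals, on which all $f_j$ and $s_j$ are Lipschitz. For $j<n$ we assume
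\begin{equation}\label{eq:triangular}
f_j=f_j(u_1,\dots,u_{j+1}),\qquad\frac{\partial f_j}{\partial u_{j+1}}\ge a>0,\qquad s_j=s_j(u_1,\dots,u_j).
\end{equation}
This is the analogue of the observability normal form for ordinary differential equations, and the induction below is modelled on the construction of high-gain observers in \cite{GauthierKupka}.

Let the network be a tree with exactly one node in $\V_p$, for example a single pipe. Weak solutions are defined as in Definition~\ref{def:weak}, with the test space $V_j=\Vc$ for odd $j$ and $V_j=\Vk$ for even $j$. Thus the odd fluxes satisfy the nodal conditions of $m$, and the even fluxes those of $w$. We extend $f_j$ and $s_j$ to $\R^n$ as in Section~\ref{sec:setup}, adding $a(u_{j+1}-[u_{j+1}])$ to $f_j$ for $j<n$. We take $\omega=1$ and put $\langle\A_j(u),\phi\rangle=(f_j(u),\phi')+(s_j(u),\phi)$.

\begin{thm}\label{thm:triangular}
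Under \eqref{eq:triangular} there are a bounded linear gain $\mathcal L:X\to\prod_jV_j^*$ and $\lambda>0$ such that the observer
\[
\dt\hat u=\A(\hat u)+\tilde b+\mathcal L(\tilde y-\hat u_1)
\]
is globally well-posed and satisfies \eqref{eq:ISS} for every weak solution with values in the given box.
\end{thm}

\begin{proof}
On this network the derivative is injective on both $\Vc$ and $\Vk$. The proof of Lemma~\ref{lem:I}(i), (ii) with $\omega=1$ therefore gives bounded operators $I_j:X\to V_{j+1}$, whose adjoints $J_j:X\to V_j$ are bounded and satisfy $(J_jr)'=-r$. Write $\xi_{\le j}=(\xi_1,\dots,\xi_j)$, and define $\xi_{\ge j}$ and $\xi_{>j}$ likewise. By \eqref{eq:triangular},
\begin{equation}\label{eq:step}
\langle\delta\A_j,J_j\xi_{j+1}\rangle\le-a\|\xi_{j+1}\|^2+C\|\xi_{\le j}\|\|\xi\|\qquad\text{for }j<n .
\end{equation}
We claim that for $j=n,\dots,1$ there are a metric $\M_j$ on the components $j,\dots,n$ and constants $c_j,C_j>0$ such that
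\begin{equation}\label{eq:induction}
\langle\delta\A_{\ge j},\M_j\xi_{\ge j}\rangle\le-c_j\|\xi_{>j}\|^2+C_j\|\xi_{\le j}\|^2 .
\end{equation}
For $j=n$ take $\M_n=\Lambda_n^{-1}$. Given $\M_{j+1}$, let $\M_j$ be the metric of Lemma~\ref{lem:metric} with $\theta=1$ and $I\xi_j=(I_j\xi_j,0,\dots,0)$. Then $\|z-\xi_{>j}\|\le C\kappa\|\xi_j\|$. Using \eqref{eq:step} and the induction hypothesis, we find
\begin{align*}
\langle\delta\A_{\ge j},\M_j\xi_{\ge j}\rangle
&\le\kappa\langle\delta\A_j,J_j\xi_{j+1}\rangle+\langle\delta\A_{>j},\M_{j+1}\xi_{>j}\rangle+C_\kappa\|\xi_j\|\|\xi\|\\
&\le-(\kappa a-C_{j+1})\|\xi_{j+1}\|^2-c_{j+1}\|\xi_{>j+1}\|^2+C_\kappa'\|\xi_{\le j}\|\|\xi\| .
\end{align*}
For $\kappa>C_{j+1}/a$, Young's inequality gives \eqref{eq:induction}.

Since $\M_1$ is an isomorphism, the identity $\langle\mathcal Lq,\M_1\xi\rangle=(C_1+c_1)(q,\xi_1)$ defines a bounded operator $\mathcal L$. For $\N(u,y)=\A(u)+\mathcal L(y-u_1)$, inequality \eqref{eq:induction} with $j=1$ becomes $\langle\delta\N,\M_1\xi\rangle\le-c_1\|\xi\|^2$. So Theorem~\ref{thm:existence} applies.
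\end{proof}

\begin{remark}
The full Euler equations of an ideal gas with adiabatic exponent $\gamma_0>1$ have the unknowns $u=(\rho,m,E)$ and the fluxes $f_1=m$ and $f_2=(\gamma_0-1)E+\frac{3-\gamma_0}{2}m^2/\rho$. They satisfy \eqref{eq:triangular}, with or without friction. Hence density measurements recover the momentum and the energy of every bounded weak solution away from vacuum, at any Mach number. On a pipe, the required boundary data are the mass and energy fluxes at one end, which vanish at a wall, and the momentum flux at the other end.
\end{remark}

\end{document}
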